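\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Oscr}{\mathcal{O}}
\newcommand{\Iscr}{\mathcal{I}}
\newcommand{\Fscr}{\mathcal{F}}
\newcommand{\Gscr}{\mathcal{G}}
\newcommand{\Lscr}{\mathcal{L}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}

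\title[Cohen--Macaulay modules in relative dimension one]
{Small Cohen--Macaulay modules and Ulrich modules in relative dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that a singularity which has a resolution with fibers of dimension at
most one has a small Cohen--Macaulay module, in any dimension and any
characteristic. We also show that a normal surface singularity has an Ulrich
module of rank two as soon as its maximal ideal cycle is numerically
$0$-connected. When the blowup of the maximal ideal has rational singularities,
this condition is necessary for an Ulrich module of any rank to exist.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns two existence problems for Cohen--Macaulay modules, posed by
Hochster \cite{Ho} and by Ulrich \cite{Ul}. We begin with the modules in
question. All local rings are noetherian, and their residue field $k$ is
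algebraically closed.

\begin{definition}
Let $(R,\m)$ be a local ring. A \emph{small Cohen--Macaulay module} is a non-zero
finitely generated $R$-module $M$ of depth $\dim R$. If $I$ is an $\m$-primary
ideal, then such a module is \emph{$I$-Ulrich} if the length of $M/IM$ equals the
multiplicity $e_I(M)$. An \emph{Ulrich module} is an $\m$-Ulrich module.
\end{definition}

Neither kind of module exists in general, so the problem is to find out which
singularities have them. The next two theorems collect our answers.

\begin{theorem}[\S\ref{sec:main}]\label{th:small}
Let $f:X\to S$ be a surjective projective morphism between $k$-varieties of the
same dimension, with $X$ smooth. If $s\in S$ is a closed point such that
$\dim f^{-1}(s)\le 1$, then $\Oscr_{S,s}$ has a small Cohen--Macaulay module, and
hence so does its completion.
\end{theorem}

\begin{theorem}[\S\ref{sec:main}]\label{th:ulrich}
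Let $(R,\m)$ be a complete normal local domain of dimension two and let $I$ be an
$\m$-primary ideal. Let $X\to \Spec R$ be a resolution on which
$I\Oscr_X=\Oscr_X(-Z)$ is invertible. Consider the condition
\begin{equation}\label{eq:conn}
D\cdot(Z-D)\ge 0\qquad\text{for all divisors $D$ with $0\le D\le Z$.}
\end{equation}
\begin{enumerate}
\item If \eqref{eq:conn} holds, then $R$ has an $I$-Ulrich module of rank two.
\item Assume that the blowup of $I$ is normal with rational singularities. If $R$
has an $I$-Ulrich module, then \eqref{eq:conn} holds.
\end{enumerate}
\end{theorem}

A divisor satisfying \eqref{eq:conn} is called \emph{numerically $0$-connected}.
In Theorem \ref{th:ulrich} the ring $R$ may have mixed characteristic. The rank
cannot be lowered in general: the $E_8$-singularity is factorial, so it has no
Ulrich module of rank one.

\medskip

Hochster conjectured that every complete local domain has a small Cohen--Macaulay
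module. In dimension two one may take the normalization. The conjecture was
recently disproved in dimension three over $\mathbb{C}$ \cite{OAI}. See
\cite{An1} for graded counterexamples and \cite{An2} for a survey. By Theorem
\ref{th:small}, a counterexample on a variety forces a fiber of dimension at least
two in every projective resolution, and even in every smooth projective alteration.
The theorem needs no grading and no hypothesis on the genus, the normal bundle or
the scheme structure of the fiber. The rings it covers are often not
Cohen--Macaulay (see Remark \ref{rem:notCM}).

\medskip

Ulrich modules exist over two-dimensional standard graded Cohen--Macaulay domains
\cite{BHU} and over strict complete intersections \cite{HUB}. The first local
domains without them were found by Yhee \cite{Yh}, and the first Cohen--Macaulay
ones by Iyengar, Ma, Walker and Zhuang \cite{IMWZ}. In dimension two, the work
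closest to ours treats two extreme cases for the exceptional fiber
$\Proj\gr_\m R$ of the blowup of $\m$. If this fiber is reduced, and $R$ is
complete and equidimensional, then Ulrich modules exist by a theorem of Iyengar,
Ma and Walker \cite{IMW}. If it is a proper multiple of a Cartier divisor, then
they do not exist \cite{IMWZ}.

Theorem \ref{th:ulrich} deals with the fibers in between. It settles Ulrich's
question for normal surface singularities whose blowup has rational singularities.
Example \ref{ex:pinkham} shows that both answers occur outside the two extreme
cases. Over our residue fields the theorem also recovers the existence statement of
\cite{IMW}. It yields Ulrich modules for all complete two-dimensional local rings of
multiplicity at most three, a bound which is sharp, and for all elliptic
singularities (Corollaries \ref{cor:reduced} and \ref{cor:elliptic}). We do not
obtain a necessary condition for arbitrary blowups; see Remark \ref{rem:converse}.

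\medskip

Both theorems come from a numerical criterion for the existence of vector bundles
without $H^1$. Several ideas in the proofs are borrowed. Detecting numerical
semistability by cohomology vanishing goes back to Faltings \cite{Fa}, and the
passage to Kronecker modules in \S\ref{sec:proof} is modelled on the work of
\'Alvarez-C\'onsul and King \cite{AK}. The cohomology of generic \emph{line}
bundles on resolutions of complex surface singularities with rational homology
sphere link was computed by Nagy and N\'emethi \cite{NN}. The use of self-dual
bundles of rank two is due to Eisenbud and Schreyer \cite{ES}. The relation between
Ulrich modules and sheaves on the blowup is taken from \cite{IMW,IMWZ}. Finally,
Lemma \ref{lem:frob} uses that Frobenius pushforwards have asymptotically
negligible cohomology, as in the theory of lim Cohen--Macaulay sequences \cite{BHM}.

\section{Notation and conventions}\label{sec:notation}
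Varieties are irreducible and reduced, resolutions are projective, and vector
bundles have constant positive rank. We write $\ell$ for length, $h^i$ for the
length of $H^i$, and $\chi=h^0-h^1$.

Let $X$ be projective over a local ring $(R,\m)$, with closed fiber of dimension
$\le 1$. Then $H^2(X,-)$ vanishes on coherent sheaves, so $H^1(X,-)$ is right
exact. In particular, for an ideal $J\subset \m$ and a coherent sheaf $\Gscr$ we have
\begin{equation}\label{eq:nak}
H^1(X,\Gscr/J\Gscr)=H^1(X,\Gscr)/JH^1(X,\Gscr).
\end{equation}
By Nakayama's lemma this vanishes only if $H^1(X,\Gscr)=0$.

Let $D\subset X$ be a closed subscheme supported on the closed fiber. For a vector
bundle $V$, Riemann--Roch reads
$\chi(V|_D)=\rk V\cdot\chi(\Oscr_D)+\det V\cdot D$. Hence for any line bundle $N$
\begin{equation}\label{eq:rr}
\chi(V|_D)+\chi(V^\vee\otimes N|_D)=\rk V\cdot\bigl(\chi(\Oscr_D)+\chi(N|_D)\bigr).
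\end{equation}

\medskip

A projective $k$-scheme $C$ of dimension one has a dualizing sheaf $\omega_C$,
characterized by $\Hom(\Gscr,\omega_C)=H^1(C,\Gscr)^\ast$. It has no non-zero
subsheaf of finite length.

\medskip

In the situation of Theorem \ref{th:ulrich} we refer to \cite{Li} for resolutions
and duality. Let $\omega_X=\Oscr_X(K)$ be the canonical bundle and let $D>0$ be an
exceptional divisor. Put $\omega_D=\omega_X(D)/\omega_X$. For a coherent sheaf
$\Gscr$ on $D$, the module $\Hom(\Gscr,\omega_D)$ is the Matlis dual of
$H^1(D,\Gscr)$. In particular a non-zero map $\Gscr\to\omega_D$ is non-zero on
$H^1$. We have $2\chi(\Oscr_D)=-D\cdot(D+K)$ and $e_I(R)=-Z^2$.

We denote by $Q=(x,y)$ a minimal reduction of $I$. Then $x,y$ generate
$\Oscr_X(-Z)$. A small Cohen--Macaulay module $M$ has $e_I(M)=\ell(M/QM)$, so it
is $I$-Ulrich if and only if $IM=QM$.

\section{Main result}\label{sec:main}
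The following theorem supplies the vector bundles whose sections will be our
modules. We prove it in \S\ref{sec:proof}.

\begin{theorem}\label{th:main}
Let $X$ be a projective scheme over a local ring $R$ whose closed fiber
$C=X\otimes_Rk$ has dimension $\le 1$. Let $N$ be a line bundle on $X$, and
consider the inequality
\begin{equation}\label{eq:ineq}
\chi(\Oscr_D)+\chi(N|_D)\ge 0.
\end{equation}
\begin{enumerate}
\item There is a vector bundle $V$ on $X$ with
$H^1(X,V)=H^1(X,V^\vee\otimes N)=0$ if and only if \eqref{eq:ineq} holds for all
closed subschemes $D\subset C$.
\item Let $R,I,X,Z$ be as in Theorem \ref{th:ulrich}. If \eqref{eq:ineq} holds
for all divisors $0<D\le Z$, then there is a vector bundle $V$ of rank two on $X$
with $\det V\cong N$ and $H^1(X,V)=0$.
\end{enumerate}
\end{theorem}

We now deduce the theorems of the introduction, by taking $N=\omega_X$ and
$N=\omega_X(Z)$ respectively.

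\begin{proof}[Proof of Theorem \ref{th:small}]
Put $n=\dim X$ and $R=\Oscr_{S,s}$. After shrinking $S$ we may assume that $S$ is
affine and that all fibers of $f$ have dimension $\le 1$. By Lemma \ref{lem:frob}
below, Theorem \ref{th:main}(1) applies to $X_R=X\times_S\Spec R$ and $N=\omega_X$.
Let $V$ be the resulting bundle and put $M=H^0(X_R,V)$. This module is finitely
generated, and it is non-zero because $f$ is surjective and generically finite.

Let $\omega_R^\bullet$ be the normalized dualizing complex. We have
$M=R\Gamma(X_R,V)$, so Grothendieck duality gives
\[
\RHom_R(M,\omega_R^\bullet)=R\Gamma(X_R,V^\vee\otimes\omega_X)[n]
=H^0(X_R,V^\vee\otimes\omega_X)[n].
\]
By local duality $H^i_\m(M)=0$ for $i\ne n$. Thus $M$ has depth $n$.
\end{proof}

It remains to see that the numerical condition is automatic for the canonical
bundle.

\begin{lemma}\label{lem:frob}
Let $f:X\to S$ be a projective morphism of $k$-schemes of finite type with fibers
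of dimension $\le 1$. Assume that $S$ is affine and that $X$ is smooth of pure
dimension $n$. If $D$ is a closed subscheme of the fiber over a closed point $s$,
then
\[
\chi(\Oscr_D)+\chi(\omega_X|_D)\ge 0.
\]
\end{lemma}
\begin{proof}
Assume first that $k$ has characteristic $p>0$. Let $q$ be a power of $p$ and let
$F:X\to X$ be the absolute $q$-th power Frobenius. Then $W=F_\ast\Oscr_X$ is a
vector bundle of rank $q^n$, and duality for $F$ gives
$W^\vee\otimes\omega_X\cong F_\ast\omega_X$.

Let $\Gscr$ be $\Oscr_X$ or $\omega_X$ and put $H=H^1(X,\Gscr)$. This is a finitely
generated $\Oscr(S)$-module supported on the locus over which $f$ has
one-dimensional fibers. Hence $\dim H\le n-1$. Let $\m$ be the ideal of $s$, and
suppose it has $\nu$ generators. By right exactness $H^1(D,F_\ast\Gscr|_D)$ is a
quotient of $H^1(X,F_\ast\Gscr)\otimes k(s)$. Since $k$ is perfect, the dimension
of the latter space is $\ell(H/\m^{[q]}H)$. Therefore
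\[
-\chi(F_\ast\Gscr|_D)\le \ell(H/\m^{[q]}H)\le \ell(H/\m^{\nu q}H)=O(q^{n-1}).
\]
Applying \eqref{eq:rr} to $W$ we find
\[
q^n\bigl(\chi(\Oscr_D)+\chi(\omega_X|_D)\bigr)
=\chi(F_\ast\Oscr_X|_D)+\chi(F_\ast\omega_X|_D)\ge -O(q^{n-1}).
\]
The claim follows by letting $q\to\infty$.

Now let $k$ have characteristic zero. We spread out $f$, $s$ and $D$ over a finitely
generated subring $\Lambda\subset k$. After enlarging $\Lambda$ we may assume that
$X_\Lambda$ is smooth of relative dimension $n$ over $\Lambda$, that $f_\Lambda$
is projective with fibers of dimension $\le 1$, and that $D_\Lambda$ is flat over
$\Lambda$ and lies over the section $s_\Lambda$. By flatness the two Euler
characteristics do not change when we pass to a geometric fiber over a closed point
of $\Spec\Lambda$. There the first case applies.
\end{proof}

\begin{remark}\label{rem:notCM}
Suppose that $S$ is normal of dimension $n\ge 3$, and that $f$ contracts a curve
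$C$ to $s$ and is an isomorphism elsewhere. Then $H^1(X_R,\Oscr)$ embeds in
$H^1(X_R\setminus C,\Oscr)=H^2_\m(R)$ and maps onto $H^1(C,\Oscr_C)$. So $R$ itself
is not Cohen--Macaulay as soon as $H^1(C,\Oscr_C)\neq 0$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th:ulrich}]
(1) For $N=\omega_X(Z)$ we have
\[
\chi(\Oscr_D)+\chi(N|_D)=2\chi(\Oscr_D)+(K+Z)\cdot D=D\cdot(Z-D).
\]
So Theorem \ref{th:main}(2) gives a bundle $V$ of rank two with determinant $N$ and
$H^1(X,V)=0$. Taking $D=Z$ we see that $\chi(V|_Z)=0$. Since $H^1(V|_Z)=0$, it
follows that $H^0(V|_Z)=0$.

Put $M=H^0(X,V(-Z))$. For $j\ge 0$ the line bundle $\Oscr_X(-jZ)$ is globally
generated, so $V(jZ)|_Z$ is a subbundle of a sum of copies of $V|_Z$. Thus it has no
sections, and $H^0(V((j-1)Z))=H^0(V(jZ))$ for all $j\ge 0$. Hence
$M=H^0(X\setminus Z,V)$ is the module of sections of a rank two bundle on the
punctured spectrum of $R$. It therefore has rank two and depth two.

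Now consider the Koszul sequence
\[
0\to V\to V(-Z)^{\oplus 2}\xrightarrow{(x,y)}V(-2Z)\to 0.
\]
As $H^1(X,V)=0$ we obtain $QM=H^0(V(-2Z))\supset IM$. So $M$ is $I$-Ulrich.

\medskip

(2) Let $Y$ be the blowup of $I$, let $Z_Y=\Proj\gr_IR$ be its exceptional divisor,
and let $g:X\to Y$ be the natural map. Let $M$ be $I$-Ulrich and let $\Fscr$ be the
torsion free sheaf on $Y$ associated to $\bigoplus_jI^jM$. Since $I^jM=Q^jM$ and
$x,y$ is an $M$-regular sequence, $\gr_IM$ is the module of polynomials in two
variables over $M/IM$. So the pushforward of $\Fscr|_{Z_Y}$ along the finite map
$(x:y):Z_Y\to\mathbb{P}^1_{R/I}$ is $(M/IM)\otimes\Oscr_{\mathbb{P}^1}$. As
$\Oscr_Y(Z_Y)=\Oscr_Y(-1)$, we get
\begin{equation}\label{eq:acyclic}
R\Gamma(\Fscr(Z_Y)|_{Z_Y})=0.
\end{equation}
In particular $\Fscr|_{Z_Y}$ has no non-zero subsheaf of finite length. Hence
$\Fscr$ has depth two at all closed points of $Y$, so it is reflexive.

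As in \cite{AV} we pass to the vector bundle $G=(g^\ast\Fscr)^{\vee\vee}$ on $X$.
Since $\Fscr$ is reflexive we have $g_\ast G=\Fscr$. Locally over $Y$ the sheaf
$g^\ast\Fscr$ is a quotient of a free sheaf, and the cokernel of $g^\ast\Fscr\to G$
has finite length. So $R^1g_\ast\Oscr_X=0$ implies $R^1g_\ast G=0$.

Put $V=G(Z)$. By the projection formula and \eqref{eq:acyclic} we have
$R\Gamma(V|_Z)=0$. For $0\le D\le Z$ the sheaves $V|_D$ and $V|_{Z-D}$ are
quotients of $V|_Z$, so they have no $H^1$. Riemann--Roch now gives
\[
\rk V\cdot D\cdot(Z-D)=\chi(V|_D)+\chi(V|_{Z-D})-\chi(V|_Z)\ge 0.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:converse}
Some hypothesis on the blowup is needed in (2). For $R=k[[u,v]]$ and $I=(u^2,v^2)$
the module $R$ is $I$-Ulrich. Yet $Z$ is twice a $(-1)$-curve, so \eqref{eq:conn}
fails.
\end{remark}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}
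In both parts $V$ will be an extension of $B^{\oplus d}$ by $A^{\oplus d}$, where
$A,B$ are line bundles with $A\otimes B\cong N$. The task is to choose the
extension class.

For part (1) we may assume that $\dim C=1$, as otherwise $V=\Oscr_X$ will do. Fix a
very ample line bundle $\Oscr_X(1)$ and use it to measure degrees. By a
\emph{subcurve} we mean a non-empty closed subscheme $D\subset C$ such that
$\Oscr_D$ has no non-zero subsheaf of finite length. We write
$\Iscr_D\subset\Oscr_C$ for its ideal and put
\[
r_D(j)=\dim\im\bigl(H^0(C,N(j))\to H^0(D,N(j))\bigr).
\]
The subcurves of a non-reduced curve need not form a bounded family. The next lemma
gets around this.

\begin{lemma}\label{lem:bound}
Assume that \eqref{eq:ineq} holds for all subcurves, and fix an integer $b\ge 0$.
Then for all $m\gg 0$, every subcurve $D$ with $h^0(\Oscr_D(-m))\le b$ satisfies
\[
r_D(m)\ge h^1(\Oscr_D(-m)).
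\]
\end{lemma}
\begin{proof}
Choose a linear form $l$ which vanishes at no associated point of $C$, and let
$\Gamma\subset C$ be its zero scheme. Then $l$ is a non-zero divisor on every
subcurve $D$, and $D\cap\Gamma$ has length $\deg D$. Choose $j_0\ge 0$ such that
$H^0(C,N(j))\to H^0(\Gamma,N(j))$ is surjective for $j\ge j_0$. For such $j$,
multiplication by $l$ and restriction to $D\cap\Gamma$ show that
$r_D(j)\ge r_D(j-1)+\deg D$. Hence for $m\ge j_0$
\[
r_D(m)\ge m\deg D-j_0\deg C.
\]
On the other hand
\[
h^1(\Oscr_D(-m))=m\deg D-\chi(\Oscr_D)+h^0(\Oscr_D(-m))\le m\deg D-\chi(\Oscr_D)+b.
\]
This proves the lemma for the subcurves with $\chi(\Oscr_D)\ge b+j_0\deg C$.

The other subcurves satisfy $-h^1(\Oscr_C)\le\chi(\Oscr_D)<b+j_0\deg C$ and
$\deg D\le\deg C$. These bounds do not depend on $m$, so such subcurves are
parametrized by a subset of a Hilbert scheme of finite type. For $m\gg 0$ we
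therefore have, for all of them at once,
\[
H^1(\Iscr_D\otimes N(m))=H^1(N(m)|_D)=H^0(\Oscr_D(-m))=0.
\]
(The last vanishing is an open condition. It holds for each subcurve when $m\gg0$,
and multiplication by $l$ shows that it persists when $m$ grows.) It follows that
\[
r_D(m)-h^1(\Oscr_D(-m))=\chi(N(m)|_D)+\chi(\Oscr_D(-m))
=\chi(N|_D)+\chi(\Oscr_D)\ge 0.\qedhere
\]
\end{proof}

Assume that \eqref{eq:ineq} holds for all subcurves. We apply Lemma
\ref{lem:bound} with $b=\deg C\cdot h^0(\omega_C)$, and we take $m$ so large that
also $H^1(C,N(m))=0$. Put $A=\Oscr_X(-m)$, $B=N(m)$ and
\[
\Xi=H^1(C,B^\vee\otimes A),\qquad P=H^1(C,A)^\ast=\Hom(A|_C,\omega_C),\qquad
P'=H^0(C,B)^\ast.
\]
An element of $\Xi$ defines a map $H^0(C,B)\to H^1(C,A)$ by cup product, and hence
a transposed map $P\to P'$.

\begin{lemma}\label{lem:shrunk}
For every subspace $U\subset P$ we have $\dim\Xi U\ge\dim U$.
\end{lemma}
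\begin{proof}
We may assume $U\ne 0$. Let $\Iscr_D$ be the annihilator of the subsheaf of
$\omega_C$ generated by the images of all $\phi\in U$. Then $A|_D$ embeds in a sum of
copies of $\omega_C$, so $D$ is a subcurve. A strictly increasing chain of subcurves
has strictly increasing degrees. Hence $\Iscr_D$ is already the common annihilator
of at most $\deg C$ elements of $U$. It follows that $A|_D$ embeds in
$\omega_C^{\oplus\deg C}$, and so $h^0(A|_D)\le b$.

Let $\sigma\in H^0(C,B)$ and $\phi\in U$. Under duality, the linear form
$\xi\mapsto\langle\phi,\xi\sigma\rangle$ on $\Xi$ corresponds to the composition
\[
B^\vee\otimes A|_C\xrightarrow{\sigma}A|_C\xrightarrow{\phi}\omega_C.
\]
So $\sigma$ is orthogonal to $\Xi U$ if and only if these compositions vanish for all
$\phi\in U$. This happens exactly when $\sigma$ is a section of $\Iscr_D\otimes B$.
Therefore $\dim\Xi U=r_D(m)$.

Finally $U\subset\Hom(A|_D,\omega_C)=H^1(A|_D)^\ast$, so
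$\dim U\le h^1(\Oscr_D(-m))$. Now apply Lemma \ref{lem:bound}.
\end{proof}

For part (2) we have to keep $d=1$. We do this by improving a given bundle step by
step.

\begin{lemma}\label{lem:improve}
Make the assumptions of Theorem \ref{th:main}(2). For a bundle $V$ on $X$ put
\[
h(V)=\sum_{0<D\le Z}h^1(V|_D).
\]
If $V$ has rank two, determinant $N$ and $h(V)>0$, then there is a bundle $V'$ with
the same rank and determinant such that $h(V')<h(V)$.
\end{lemma}
\begin{proof}
Let $D\le Z$ be a minimal divisor with $H^1(V|_D)\ne 0$. By duality there is a
non-zero map $\phi:V\to\omega_D$. It is surjective at the generic point of every
component $E$ of $D$. Indeed, otherwise it would factor through
$\omega_{D-E}\subset\omega_D$, contradicting the minimality of $D$.

By \eqref{eq:ineq} we have $\chi(V|_D)\ge 0$, so $V|_D$ has a non-zero section
$\sigma$. Since $D$ has no embedded points, $\sigma$ is non-zero at some generic
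point $\eta$ of $D$. Let $u$ be a uniformizer of $\Oscr_{X,\eta}$. Then $\sigma_\eta$
is the class of $u^j\sigma_0$, where $\sigma_0$ is part of a basis of $V_\eta$ and
$u^j\ne 0$ in $\Oscr_{D,\eta}$.

Choose a line bundle $A$ such that $V\otimes A^\vee$ is globally generated. Its rank
exceeds the dimension of the closed fiber, so a general section vanishes nowhere on
that fiber, and hence nowhere on $X$. We obtain an exact sequence of vector bundles
\[
0\to A\xrightarrow{\iota}V\to B\to 0,
\]
whose class we call $\xi_0\in H^1(X,B^\vee\otimes A)$. Since the section is general,
the line $A\otimes k(\eta)$ in $V\otimes k(\eta)$ differs both from the line spanned
by $\sigma_0$ and from the kernel of $\phi\otimes k(\eta)$. Let
$\bar\sigma\in H^0(B|_D)$ be the image of $\sigma$. At $\eta$ the composition
\[
B^\vee\otimes A|_D\xrightarrow{\bar\sigma}A|_D\xrightarrow{\phi\iota}\omega_D
\]
has image $u^j\omega_{D,\eta}\ne 0$. So it is non-zero on $H^1$. By right exactness
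there is a class $\xi\in H^1(X,B^\vee\otimes A)$ such that
\begin{equation}\label{eq:nonzero}
\iota(\xi\bar\sigma)\ne 0\quad\text{in $H^1(V|_D)$.}
\end{equation}

For $c\in R$ let $V_c$ be the extension of $B$ by $A$ with class $\xi_0+c\xi$. It has
determinant $N$, and $V_0=V$. For $0<D'\le Z$ consider the $R[t]$-module
\[
T_{D'}=\coker\Bigl(H^0(B|_{D'})[t]\xrightarrow{\xi_0+t\xi}H^1(A|_{D'})[t]\Bigr).
\]
The long exact cohomology sequence gives
\[
h^1(V_c|_{D'})=h^1(B|_{D'})+\ell\bigl(T_{D'}/(t-c)T_{D'}\bigr).
\]
The module $T_{D'}$ has a finite filtration whose factors are isomorphic to $k[t]$
or have finite length. Let $\lambda_{D'}$ be the number of factors of the first kind.
The length of the cokernel of $t-c$ minus the length of its kernel is additive in
exact sequences. Hence
\begin{equation}\label{eq:jump}
h^1(V_c|_{D'})=h^1(B|_{D'})+\lambda_{D'}
+\ell\bigl(\ker(t-c:T_{D'}\to T_{D'})\bigr).
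\end{equation}
Each $T_{D'}$ has only finitely many associated primes. So all the kernels in
\eqref{eq:jump} vanish if $c$ avoids finitely many residue classes modulo $\m$.

On the other hand the kernel is non-zero for $c=0$ and $D'=D$. Indeed
$\xi_0\bar\sigma=0$, because $\bar\sigma$ lifts to $V|_D$. Thus
$t\cdot\xi\bar\sigma=(\xi_0+t\xi)\bar\sigma$, so the class of $\xi\bar\sigma$ in
$T_D$ is killed by $t$. This class is non-zero, since its image in
$T_D/tT_D\subset H^1(V|_D)$ is non-zero by \eqref{eq:nonzero}. Summing
\eqref{eq:jump} over $D'$ we get $h(V_c)<h(V_0)$ for general $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
(1) If $V$ exists, then $V|_D$ and $V^\vee\otimes N|_D$ have no $H^1$, and
\eqref{eq:ineq} follows from \eqref{eq:rr}.

Conversely, assume \eqref{eq:ineq} and let $A,B,\Xi$ be as before Lemma
\ref{lem:shrunk}. By that lemma and Theorem \ref{th:ncrank} there are $d\ge 1$ and a
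matrix $\xi\in M_d(\Xi)$ for which
\[
\xi:H^0(C,B)^{\oplus d}\to H^1(C,A)^{\oplus d}
\]
is surjective. Such matrices form a dense open subset of $M_d(\Xi)$, so we may
assume that the transposed matrix $\xi^t$ has the same property. By right exactness
$\xi$ lifts to a matrix with entries in $\Ext^1_X(B,A)$. This defines an extension
\[
0\to A^{\oplus d}\to V\to B^{\oplus d}\to 0.
\]
Since $H^1(C,B)=0$ we have $H^1(C,V)=\coker\xi=0$, and so $H^1(X,V)=0$ by
\eqref{eq:nak}. Since $A\otimes B\cong N$, the bundle $V^\vee\otimes N$ is again an
extension of $B^{\oplus d}$ by $A^{\oplus d}$. Its class on $C$ is $\xi^t$ up to
sign. Hence $H^1(X,V^\vee\otimes N)=0$ as well.

\medskip

(2) Start from $\Oscr_X\oplus N$ and apply Lemma \ref{lem:improve} until
$h(V)=0$. Then $H^1(V|_Z)=0$, and $H^1(X,V)=0$ by \eqref{eq:nak} with $J=I$.
\end{proof}

\section{Interpretation on the resolution graph}\label{sec:graph}
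Let $R,I,X,Z$ be as in Theorem \ref{th:ulrich}. Write $Z=\sum_iz_iE_i$, where the
$E_i$ are the irreducible exceptional curves, and put $e_i=-z_i\,Z\cdot E_i$. Then
$e_i\ge 0$ and $\sum_ie_i=e_I(R)$. Moreover $e_i>0$ if and only if $E_i$ is not
contracted by the map from $X$ to the blowup of $I$. The following variant of
Zariski's lemma makes \eqref{eq:conn} easy to check.

\begin{proposition}\label{prop:formula}
If $D=\sum_it_iz_iE_i$, then
\begin{equation}\label{eq:formula}
D\cdot(Z-D)=\sum_{i<j}z_iz_j(E_i\cdot E_j)(t_i-t_j)^2-\sum_ie_it_i(1-t_i).
\end{equation}
In particular \eqref{eq:conn} holds if $z_i=1$ whenever $e_i>0$. It also holds if
$e_I(R)\le 3$.
\end{proposition}
\begin{proof}
Put $a_{ij}=z_iz_jE_i\cdot E_j$, so that $\sum_ja_{ij}=-e_i$. Then
$D\cdot Z=-\sum_ie_it_i$ and
\[
D^2=\sum_{i,j}a_{ij}t_it_j=-\sum_ie_it_i^2-\sum_{i<j}a_{ij}(t_i-t_j)^2.
\]
This gives \eqref{eq:formula}. Now let $0\le D\le Z$. If $z_i=1$ then
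$t_i\in\{0,1\}$, so under the first hypothesis the last sum in \eqref{eq:formula}
vanishes. In any case the integer $D\cdot(Z-D)$ is at least $-e_I(R)/4$. This proves
the second claim.
\end{proof}

The next corollary does not require normality.

\begin{corollary}\label{cor:reduced}
Let $(R,\m)$ be a complete local ring of dimension two. If $\Proj\gr_\m R$ is
generically reduced, or if $e_\m(R)\le 3$, then $R$ has an Ulrich module.
\end{corollary}
\begin{proof}
Choose a prime $\p$ with $\dim R/\p=2$. Let $R'$ be the normalization of $R/\p$ and
put $I=\m R'$. Then $R'$ is a complete normal local domain which is finite over $R$
and has residue field $k$. An $I$-Ulrich $R'$-module is therefore an Ulrich
$R$-module. By Theorem \ref{th:ulrich}(1) it is enough to verify one of the two
hypotheses of Proposition \ref{prop:formula} for $(R',I)$.

In the second case $e_I(R')=e_\m(R/\p)\le 3$. In the first case let $Y$ be the
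blowup of $\Spec R$ in $\m$. If $e_i>0$, then the generic point $\eta_i$ of $E_i$
maps to a generic point $\eta$ of the Cartier divisor $\Proj\gr_\m R\subset Y$. As
this divisor is reduced at $\eta$, the ring $\Oscr_{Y,\eta}$ is a discrete valuation
ring whose maximal ideal is generated by $\m$. It is dominated by $\Oscr_{X,\eta_i}$
and has the same fraction field. So the two rings coincide, and $z_i=1$.
\end{proof}

The bound on the multiplicity is sharp. Yhee's ring $k+(u,v)^2k[[u,v]]$ has
multiplicity four and no Ulrich module; see \cite{Yh} and \cite[\S3]{IMWZ}.

\medskip

A normal surface singularity is rational or elliptic in the sense of Wagreich
\cite{Wa} if and only if $\chi(\Oscr_D)\ge 0$ for all exceptional divisors $D>0$ on
a resolution. This does not depend on the resolution.

\begin{corollary}\label{cor:elliptic}
Let $R$ be a complete normal local domain of dimension two which is rational or
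elliptic. Then $R$ has an Ulrich module.
\end{corollary}
\begin{proof}
Take $I=\m$. We have
\[
D\cdot(Z-D)=\chi(\Oscr_D)+\chi(\Oscr_{Z-D})-\chi(\Oscr_Z).
\]
So Theorem \ref{th:ulrich}(1) applies if $\chi(\Oscr_Z)\le 0$.

Assume now $\chi(\Oscr_Z)\ge 1$ and put $q_j=h^1(\Oscr_X(-jZ))$. The zero scheme of
a general section of $\Oscr_X(-Z)$ is finite over $R$, hence affine. Multiplying by
this section we see that $q_0\ge q_1\ge q_2$. Since $H^0(\Oscr_X(-Z))=\m$ we have
$\chi(\Oscr_Z)=1+q_1-q_0$, and therefore $q_0=q_1$. The Koszul sequence
\[
0\to\Oscr_X\to\Oscr_X(-Z)^{\oplus 2}\to\Oscr_X(-2Z)\to 0
\]
now gives
\[
\ell\bigl(H^0(\Oscr_X(-2Z))/Q\m\bigr)=q_0-2q_1+q_2\le 0.
\]
Hence $\m^2=Q\m$, that is, $R$ has minimal multiplicity. This case is known
\cite{BHU}, and we recall the argument. If $R$ is regular, take $M=R$. Otherwise let
$M\subset\m G$ be the third syzygy in a minimal free resolution of $k$, where $G$ is
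free and $G/M$ is the second syzygy. As $G/M$ has depth two, $M/QM$ embeds in
$\m G/QG$. The latter module is killed by $\m$, so $\m M=QM$.
\end{proof}

We end with a family in which $\Proj\gr_\m R$ is nowhere reduced and is not a proper
multiple of a Cartier divisor. Neither of the two criteria from \cite{IMW,IMWZ}
recalled in the introduction applies to it, while Theorem \ref{th:ulrich} decides
every member.

\begin{example}\label{ex:pinkham}
Let $\Sigma$ be a smooth complex projective curve of genus $g$. Let $\Delta$ be a
divisor of degree $a$ with $H^0(\Sigma,\Delta)=0$. Such a divisor exists for every
$a\le g-1$. Choose distinct points $p_1,\dots,p_s$ and put
$H=2\Delta+\sum_ip_i$. We take $s\ge 1$ so large that $H$ and $\Delta+H$ both have
degree at least $2g+1$. Consider the normal graded ring
\[
G=\bigoplus_{j\ge 0}H^0\Bigl(\Sigma,\Bigl\lfloor j\Bigl(\Delta+\tfrac12\sum_ip_i\Bigr)
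\Bigr\rfloor\Bigr),
\]
and let $R$ be its completion at the irrelevant ideal.

We have $G_1=0$, $G_{2j}=H^0(jH)$ and $G_{2j+1}=H^0(\Delta+jH)$. By
\cite[Theorem 6]{Mu}, multiplication of sections is surjective for two line bundles
of degrees at least $2g+1$ and $2g$. So $G_2G_j=G_{j+2}$ for $j\ge 2$, and the
$j$-th power of the irrelevant ideal is $G_{\ge 2j}$. Its blowup is therefore the
weighted blowup $\Proj\bigoplus_jG_{\ge j}$, which is described in \cite{Pi}. It is
normal, its reduced exceptional curve is $\Sigma$, and its singularities are ordinary
double points at $p_1,\dots,p_s$. In particular both parts of Theorem
\ref{th:ulrich} apply to $I=\m$.

Resolving the double points gives a star-shaped graph. The central curve
$E_0\cong\Sigma$ has $E_0^2=-(a+s)$, and it meets $s$ disjoint $(-2)$-curves
$E_1,\dots,E_s$. We have
\[
Z=2E_0+E_1+\dots+E_s,\qquad e_0=2(2a+s),\qquad e_1=\dots=e_s=0.
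\]
Thus $Z$ has multiplicity two along the only curve which survives in the blowup, but
$Z$ is not divisible. Let $0\le D\le Z$. If $t_0\in\{0,1\}$, then
\eqref{eq:formula} is non-negative. If $t_0=1/2$, it equals
\[
\frac{s}{2}-\frac{2(2a+s)}{4}=-a.
\]
We conclude that $R$ has an Ulrich module if and only if $a\le 0$, and in that case
it has one of rank two.
\end{example}

\appendix
\section{Spaces of matrices without shrunk subspaces}
We state here the result from linear algebra used in \S\ref{sec:proof}. For a space
$\Lscr$ of linear maps and a subspace $U$ of their source, $\Lscr U$ denotes the sum
of the images of $U$.

\begin{theorem}[\cite{FR,IQS}]\label{th:ncrank}
Let $P,P'$ be finite dimensional $k$-vector spaces and let
$\Lscr\subset\Hom(P,P')$ be a subspace. Assume that $\dim\Lscr U\ge\dim U$ for all
subspaces $U\subset P$. Then for some $d\ge 1$ there is a matrix in $M_d(\Lscr)$
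which defines an injective map $P^{\oplus d}\to (P')^{\oplus d}$.
\end{theorem}
\begin{proof}
For $\dim P=\dim P'$ this is the equivalence of two standard characterizations of
matrix spaces of full non-commutative rank; see \cite{FR} and \cite[\S1]{IQS}. In
general the hypothesis gives $\dim P\le\dim P'$. Choose a space $P_0$ of dimension
$\dim P'-\dim P$ and consider
\[
\Lscr'=\Lscr\oplus\Hom(P_0,P')\subset\Hom(P\oplus P_0,P').
\]
If $U\subset P\oplus P_0$ is not contained in $P$, then $\Lscr'U=P'$. So $\Lscr'$
satisfies the hypothesis, and some matrix in $M_d(\Lscr')$ is invertible. Its
restriction to $P^{\oplus d}$ is the required map.
\end{proof}

\begin{thebibliography}{IMWZ}
\bibitem[AK]{AK} L.~\'Alvarez-C\'onsul and A.~King, \emph{A functorial construction
of moduli of sheaves}, Invent. Math. \textbf{168} (2007), 613--666.

\bibitem[An1]{An1} C.~Anghel, \emph{Polarized varieties without arithmetically
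Cohen--Macaulay bundles and section rings without graded maximal Cohen--Macaulay
modules in characteristic zero}, arXiv:2609.15589.

\bibitem[An2]{An2} C.~Anghel, \emph{The recent counterexamples to the
Eisenbud--Schreyer--Weyman Ulrich problem (2003) and to Hochster's small
Cohen--Macaulay conjecture (1973): a survey, with a generalization to arbitrary
dimension}, arXiv:2610.30027.

\bibitem[AV]{AV} M.~Artin and J.-L.~Verdier, \emph{Reflexive modules over rational
double points}, Math. Ann. \textbf{270} (1985), 79--82.

\bibitem[BHM]{BHM} B.~Bhatt, M.~Hochster and L.~Ma, \emph{Lim Cohen--Macaulay
sequences of modules}, preprint, 2024.

\bibitem[BHU]{BHU} J.~Brennan, J.~Herzog and B.~Ulrich, \emph{Maximally generated
Cohen--Macaulay modules}, Math. Scand. \textbf{61} (1987), 181--203.

\bibitem[ES]{ES} D.~Eisenbud and F.-O.~Schreyer, \emph{Resultants and Chow forms via
exterior syzygies}, with an appendix by J.~Weyman, J. Amer. Math. Soc. \textbf{16}
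(2003), 537--579.

\bibitem[Fa]{Fa} G.~Faltings, \emph{Stable $G$-bundles and projective connections},
J. Algebraic Geom. \textbf{2} (1993), 507--568.

\bibitem[FR]{FR} M.~Fortin and C.~Reutenauer, \emph{Commutative/noncommutative rank
of linear matrices and subspaces of matrices of low rank}, S\'em. Lothar. Combin.
\textbf{52} (2004), Art. B52f.

\bibitem[Ho]{Ho} M.~Hochster, \emph{Cohen--Macaulay modules}, Conference on
Commutative Algebra, Lecture Notes in Math. 311, Springer, 1973, 120--152.

\bibitem[HUB]{HUB} J.~Herzog, B.~Ulrich and J.~Backelin, \emph{Linear maximal
Cohen--Macaulay modules over strict complete intersections}, J. Pure Appl. Algebra
\textbf{71} (1991), 187--202.

\bibitem[IMW]{IMW} S.~B.~Iyengar, L.~Ma and M.~E.~Walker, \emph{Ulrich modules over
local rings of dimension two}, arXiv:2510.02698.

\bibitem[IMWZ]{IMWZ} S.~B.~Iyengar, L.~Ma, M.~E.~Walker and Z.~Zhuang,
\emph{Non-existence of Ulrich modules over Cohen--Macaulay local rings},
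arXiv:2403.15566.

\bibitem[IQS]{IQS} G.~Ivanyos, Y.~Qiao and K.~V.~Subrahmanyam, \emph{Non-commutative
Edmonds' problem and matrix semi-invariants}, Comput. Complexity \textbf{26} (2017),
717--763.

\bibitem[Li]{Li} J.~Lipman, \emph{Desingularization of two-dimensional schemes},
Ann. of Math. \textbf{107} (1978), 151--207.

\bibitem[Mu]{Mu} D.~Mumford, \emph{Varieties defined by quadratic equations},
Questions on Algebraic Varieties (C.I.M.E., 1969), Cremonese, Rome, 1970, 29--100.

\bibitem[NN]{NN} J.~Nagy and A.~N\'emethi, \emph{The Abel map for surface
singularities I. Generalities and examples}, arXiv:1809.03737.

\bibitem[OAI]{OAI} OpenAI, \emph{A complete local domain without a small
Cohen--Macaulay module}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem[Pi]{Pi} H.~Pinkham, \emph{Normal surface singularities with
$\mathbb{C}^\ast$ action}, Math. Ann. \textbf{227} (1977), 183--193.

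\bibitem[Ul]{Ul} B.~Ulrich, \emph{Gorenstein rings and modules with high numbers of
generators}, Math. Z. \textbf{188} (1984), 23--32.

\bibitem[Wa]{Wa} P.~Wagreich, \emph{Elliptic singularities of surfaces}, Amer. J.
Math. \textbf{92} (1970), 419--454.

\bibitem[Yh]{Yh} F.~C.~Yhee, \emph{Ulrich modules and weakly lim Ulrich sequences do
not always exist}, arXiv:2104.05766.
\end{thebibliography}
\end{document}
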